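\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\arabic*)$}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spm}{\operatorname{Spm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\bF}{\mathbb{F}}
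\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fsf}{\mathfrak{sf}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\hs}{\mathrm{h}}
\newcommand{\HB}{H_{\mathrm{Betti}}}
\newcommand{\ext}[1]{\textstyle\bigwedge^{#1}}
\numberwithin{equation}{section}

\title{\bf Special Functions and Gauss-Thakur Sums without Uniformizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gazda and Maurischat attached special functions and Gauss-Thakur sums to Anderson $A$-modules. Two of their conclusions need uniformizability: special functions are dual to the Betti realization, and their values give all Gauss-Thakur sums.

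We extend both to arbitrary Anderson modules by letting special functions be Hahn series whose coefficients carry a Frobenius. Every module of rank $r$ and dimension $d$ then has a Betti realization of full rank, and one special function interpolates all its Gauss-Thakur sums outside a set of at most $r(d-1)$ primes. For abelian modules the bound is $(r-1)(d-1)$, and interpolation fails at each excluded prime. For every $A$, every set of primes within these bounds occurs.
\end{abstract}

\section{Introduction}

\paragraph{Special functions}
On the Carlitz module, the variable $t$ acts as $\theta+\tau$, where $\tau$ is the $q$-Frobenius. The equation $(\theta+\tau)\omega=t\omega$ is solved in the Tate algebra by the Anderson-Thakur function
\[ \omega(t)=(-\theta)^{1/(q-1)}\prod_{j\geq 0}\bigl(1-t/\theta^{q^j}\bigr)^{-1}. \]
This function trivializes the Carlitz motive. Angl\`es and Pellarin \cite{AP} found that its values at the elements of $k=\overline{\bF}_q$ are, up to explicit factors, Thakur's Gauss sums \cite{Th}.

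Now let $(E,\phi)$ be an Anderson $A$-module over $\CI$, with dimension $d$, rank $r$, motive $\mot$ and period lattice $\Lambda_E$, and let $\bT=A\hat\otimes\CI$. Gazda and Maurischat define $\fsf(E)$ as the module of $\omega\in E(\bT)$ with $\phi_a(\omega)=a\omega$ for all $a\in A$. They identify it with $\Lambda_E$ up to an invertible module \cite[Thm.~3.11]{GM}. For $E$ abelian and uniformizable, they prove \cite[Thm.~3.3]{GM}
\begin{equation}\label{eq:GM}
\fsf(E)\cong\Hom_A(\HB(\mot),A),\qquad\text{where }\HB(\mot)=(\mot_\bT)^\tau .
\end{equation}
They also show that the values of special functions are the Gauss-Thakur sums attached to periods \cite[Thm.~5.2]{GM}.

Ferraro \cite{Fe} allowed coefficients in any $A$-module, and showed that the resulting functor is representable when $E$ is uniformizable. Maurischat \cite{Ma} developed the comparison isomorphisms for non-abelian modules, and recovered all prime-power torsion of a uniformizable module from special functions. Bassil and Papanikolas \cite{BP} interpolate dual Gauss-Thakur sums of Drinfeld modules, which are always uniformizable.

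Inside the Tate algebra, uniformizability cannot be dropped. An abelian module which is not uniformizable has $\operatorname{rank}\Lambda_E<r$ \cite[Thm.~4]{An}, so $\fsf(E)$ misses some Gauss-Thakur sums at \emph{every} prime. The two sides of \eqref{eq:GM} may even have different ranks \cite{GL}.

We enlarge the space of functions as follows. Embed $\CI$ in the field $k(\!(x^{\bQ})\!)$ of Hahn series. For a ring $B$ between $A$ and its fraction field $K$, a \emph{coefficient module over $B$} is a module $W$ over $B_k=B\otimes k$ with a bijective Frobenius $\tau$. Write $W^\hs=W(\!(x^{\bQ})\!)$ and
\[ \fsf(E,W):=\{\omega\in E(W^\hs)\mid \phi_a(\omega)=a\omega\text{ for all }a\in A\}. \]
Then $\fsf(E)\subseteq\fsf(E,A_k)$. On the side of the motive, we replace the $\tau$-invariants by the union $H(\mot)$ of all finite-dimensional $\tau$-stable $K_k$-subspaces of $\mot\otimes_{A\otimes\CI}K_k^\hs$.

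\begin{TheoremA}[Theorem \ref{comparison}]
For every Anderson $A$-module $E$ of rank $r$, the space $H(\mot)$ has dimension $r$, and $H(\mot)^\hs=\mot\otimes_{A\otimes\CI}K_k^\hs$. For every coefficient module $W$ over $K$, there is a natural isomorphism
\[ \fsf(E,W)\cong\Hom^\tau(H(\mot),W). \]
\end{TheoremA}

\paragraph{Exceptional primes}
To evaluate a special function at a prime, its coefficients must be integral there. A \emph{model of $H(\mot)$ over $B$} is a finitely generated $B_k$-submodule $N$ which spans $H(\mot)$ and satisfies $\tau N=N$. We call a prime $\fp$ of $A$ \emph{exceptional} if there is no model over the local ring at $\fp$, and denote the set of these primes by $S(E)$. The next theorem lists all possibilities for this set.

\begin{TheoremB}[Theorems \ref{bound} and \ref{existence}]
Let $r,d\geq1$, and let $S$ be a set of primes of $A$.
\begin{enumerate}
\item $S=S(E)$ for some Anderson $A$-module $E$ of rank $r$ and dimension $d$ if, and only if, $\#S\leq r(d-1)$.
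\item $S=S(E)$ for some abelian such $E$ if, and only if, $\#S\leq(r-1)(d-1)$.
\end{enumerate}
\end{TheoremB}

\paragraph{Gauss-Thakur sums}
Let $\chi:A\to k$ be an $\bF_q$-algebra homomorphism with kernel $\fp$ and image $\bF_\chi$. The Gauss-Thakur sums
\[ g(\chi,\psi)=-\sum_{a\in(A/\fp)^\times}\chi(a)^{-1}\otimes\psi(a),\qquad\psi\in\Hom_A(A/\fp,E(\CI)), \]
form an $\bF_\chi$-vector space $G(E,\chi)$, which is $\fsf(E,\bF_\chi\otimes k)$. A \emph{value at $\chi$} of $\omega\in\fsf(E,W)$ is its image under a morphism $W\to\bF_\chi\otimes k$. For $W=A_k$ and the morphism $\chi\otimes\id$, this is the evaluation of \cite{GM}.

\begin{TheoremC}[Theorem \ref{values}]
Let $\Spec B=\Spec A\setminus S(E)$. There are a model $N_E$ over $B$ and a special function $\omega_E\in\fsf(E,N_E)$ with the following properties.
\begin{enumerate}
\item $\omega_E$ induces $\Hom^\tau(N_E,W)\cong\fsf(E,W)$ for all coefficient modules $W$ over $B$.
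\item If $\fp\notin S(E)$, the values of $\omega_E$ at $\chi$ are exactly the sums $g(\chi,\psi)$.
\item If $\fp\in S(E)$ and $E$ is abelian, some $g(\chi,\psi)$ is not a value of any special function with torsion-free coefficients.
\end{enumerate}
\end{TheoremC}

For $E$ abelian and uniformizable, $S(E)$ is empty and $(1)$ for $W=A_k$ is \eqref{eq:GM}; see Remark \ref{classical}. One might have hoped for interpolation at all primes in general. By Theorems B and C, this fails as soon as $r,d\geq2$. The series $\omega_E$ is in general formal, and we attach no periods to it. It does, however, give statements in which Hahn series do not appear. The first one extends the fact that the non-zero Gauss-Thakur sums of the Carlitz module share one absolute value \cite{Th}.

\begin{TheoremD}[Theorems \ref{absolute} and \ref{frobenius}]
Let $E$ be an Anderson $A$-module of rank $r$.
\begin{enumerate}
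\item Let $m\in\mot$. After finitely many primes are discarded, the sums $\sum_a\chi(a)^{-1}m(\psi(a))\in\CI$, for all $\fp$, $\chi$ and $\psi$ together, have at most $r$ non-zero absolute values.
\item Let $E$ be defined over a finite extension $L$ of $K_\infty$, and let $\sigma\in\Gal(L^{\mathrm{sep}}/L)$ be a Frobenius element. There is a polynomial in $K[X]$ which is the characteristic polynomial of $\sigma$ on the Tate module $T_\fp(E)$ exactly when $\fp\notin S(E)$.
\end{enumerate}
\end{TheoremD}

Several ideas are borrowed. The functorial point of view is Ferraro's. Finite-dimensional coefficient modules over $K$ are Drinfeld's $\varphi$-spaces \cite{Dr}. Our use of Hahn series is modelled on Roques' theorem that Mahler systems become constant over them \cite{Ro}. Filtrations like those of Proposition \ref{filtration} go back to Drinfeld's degenerations of shtukas. Over a discretely valued field, Gardeyn \cite{Ga} constructed them analytically away from some finite set of primes, and applied them to the Galois action on Tate modules. The main work below is to determine this set, to bound it, and to realize all sets within the bound.

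Section \ref{sec:setting} fixes notation. Theorems A, B, C and D are then proved in Sections \ref{sec:sf}, \ref{sec:exc}, \ref{sec:values} and \ref{sec:infinity}, respectively.

\section{Setting}\label{sec:setting}

Let $\bF=\bF_q$, and let $K$ be the function field of a geometrically irreducible smooth projective curve $C/\bF$. Let $\Spec A$ be the complement of a closed point $\infty$ of degree $d_\infty$. Primes of $A$ are non-zero, and tensor products of $\bF$-algebras are over $\bF$. The inclusion $\ell:K\to\CI$ defines a point $\xi\in C(\CI)$. Its reduction is a point $\fP_0\in C(k)$ above $\infty$, where $k$ is the algebraic closure of $\bF$ in $\CI$. We fix a non-constant $t\in A$ and put $\theta=\ell(t)$, so that $|\theta|>1$.

The automorphism $\tau$ of $K\otimes\CI$ is the identity on $K$ and the $q$-Frobenius on $\CI$. A \emph{$\tau$-module} is a module with a \emph{bijective} $\tau$-semilinear map, also written $\tau$, and $\Hom^\tau$ denotes linear $\tau$-equivariant maps. For an $\bF$-subalgebra $B\subseteq K$, a \emph{coefficient module over $B$} is a $\tau$-module over $B_k=B\otimes k$. A finite-dimensional $\tau$-module over the field $K_k$ is a \emph{$\varphi$-space}. Models of a $\varphi$-space are defined as in the introduction.

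We use two cases of Lang's theorem \cite{La}. A finite-dimensional $\tau$-module $U$ over $\Omega=k$ or $\CI$ satisfies $U=U^\tau\otimes_\bF\Omega$. The map $\tau-1$ is surjective on $\operatorname{Pic}^0(C_k)$.

\paragraph{Hahn series}
For a $k$-vector space $W$, let $W^\hs$ be the space of series $\sum_{\gamma\in\bQ}w_\gamma x^\gamma$ with $w_\gamma\in W$ and well-ordered support. The field $k^\hs$ is complete and algebraically closed \cite{Po}. We can therefore fix a continuous $k$-embedding $\CI\to k^\hs$ which sends a uniformizer of $K_\infty$ to $x$. The space $W^\hs$ is complete for the norm $\|w\|=|x|^{\min\operatorname{supp}w}$. If $W$ is a coefficient module over $B$, then $W^\hs$ is a $\tau$-module over $B_k^\hs$, with
\[ \tau\Bigl(\sum w_\gamma x^\gamma\Bigr)=\sum\tau(w_\gamma)x^{q\gamma}. \]
If $W$ is finitely generated projective, then $W^\hs=W\otimes_{B_k}B_k^\hs$.

The map $B\otimes\CI\to B_k^\hs$ is isometric for the Gauss norm, so the closure of its image is $\bT_B:=B\hat\otimes\CI$. We write $\bT=\bT_A$ and $\bL=\bT_K$. Every non-zero element of $\bL$ has the form $fc(1+y)$ with $f\in K_k^\times$, $c\in\CI^\times$ and $\|y\|<1$. Hence $\bL$ is a complete valued field with residue field $K_k$. For $y\in\bT_B$ with $\|y\|<1$, we have
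\begin{equation}\label{eq:unit}
c(1+y)=\frac{\tau(w)}{w},\qquad\text{where }w=c^{1/(q-1)}\prod_{n\geq0}\tau^n(1+y)^{-1}\in\bT_B^\times .
\end{equation}
If $\Spec B$ is open in $C$, then $\Spm\bT_B$ is a smooth connected affinoid curve, and $\bT_B$ is a Dedekind domain.

\paragraph{The motive}
An \emph{Anderson $A$-module} of dimension $d\geq1$ is an $\bF$-vector space scheme $E\cong\bG_a^d$ over $\CI$, with an $\bF$-linear action $\phi$ of $A$ such that all $\partial\phi_a-\ell(a)$ are nilpotent. Its motive $\mot=\Hom_\bF(E,\bG_a)$ is an $A\otimes\CI$-module. It is free over $\CI\{\tau\}$ on a column of coordinates $\kappa=(\kappa_1,\dots,\kappa_d)$. One calls $E$ \emph{abelian} if $\mot$ is finitely generated over $A\otimes\CI$. We write $\mot_R=\mot\otimes_{A\otimes\CI}R$, and let $Q$ be the fraction field of $A\otimes\CI$. As in \cite{Ma}, the \emph{rank} of $E$ is $r=\dim_Q\mot_Q$.

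\begin{Lemma}\label{motive}
The rank is finite. For $A\subseteq B\subseteq K$, the module $\mot_{\bT_B}$ is a torsion-free $\tau$-module.
\end{Lemma}

\begin{proof}
The elements of $\mot$ of $\tau$-degree at most $n$ form a space of dimension $d(n+1)$, and $t$ raises the degree by at most $s=\deg_\tau\phi_t$. Counting dimensions, a $\CI[t]$-independent family has at most $ds$ members. So $r$ is finite.

The module $\mot/\tau^n\mot$ is killed by $\prod_{i<n}(t-\theta^{q^i})^d$, which is a unit of $\bT$. Moreover $\tau$ is injective on $\mot$, and $\bT_B$ is flat over the Dedekind domain $A\otimes\CI$. Hence $\tau$ is bijective on $\mot_{\bT_B}$. An element of $\mot$ killed by a polynomial in $t$ prime to all $t-\theta^{q^i}$ lies in $\bigcap_n\tau^n\mot=0$. So every torsion element is killed by a unit of $\bT$, and $\mot_{\bT_B}$ is a base change of the flat module $\mot/\mot_{\mathrm{tors}}$.
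\end{proof}

Fix a finite set of generators of the algebra $A$ which contains $t$. Choose $s\geq1$ so large that the $\tau^i\kappa_l$ with $0\leq i<s$ span $\mot_Q$, and that for each generator $a$,
\begin{equation}\label{eq:relation}
(a-\partial\phi_a)\kappa=\sum_{i=1}^s\phi_{a,i}\,\tau^i\kappa\qquad\text{with }\phi_{a,i}\in\operatorname{Mat}_d(\CI).
\end{equation}

\section{Special functions}\label{sec:sf}

Let $W$ be a coefficient module over $A$. Then $W^\hs$ is a left $\CI\{\tau\}$-module, so $\phi_a$ acts on $E(W^\hs):=\Hom_{\CI\{\tau\}}(\mot,W^\hs)\cong(W^\hs)^d$. The image of $m\in\mot$ under $\omega\in E(W^\hs)$ is written $m(\omega)$.

\begin{Definition}
A \emph{special function with coefficients in $W$} is an $\omega\in E(W^\hs)$ such that $\phi_a(\omega)=a\omega$ for all $a\in A$. They form the module $\fsf(E,W)$.
\end{Definition}

As in \cite[Thm.~3.3]{GM}, the condition says that $m\mapsto m(\omega)$ is $A$-linear. If $W$ is a coefficient module over $B\supseteq A$, we therefore have
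\begin{equation}\label{eq:sf-hom}
\fsf(E,W)=\Hom^\tau_{A\otimes\CI}(\mot,W^\hs)=\Hom^\tau_{B_k^\hs}(\mot_{B_k^\hs},W^\hs).
\end{equation}

\begin{Lemma}\label{rigid}
Let $N$ and $W$ be coefficient modules over $B$, with $N$ finitely generated. Then $\Hom^\tau_{B_k}(N,W^\hs)=\Hom^\tau_{B_k}(N,W)$.
\end{Lemma}

\begin{proof}
Let $f:N\to W^\hs$ be a morphism, and let $\Gamma$ be the union of the supports of all $f(n)$. It is well-ordered because $N$ is finitely generated, and $q\Gamma=\Gamma$ because $\tau N=N$. For $\gamma\neq0$, one of the sequences $q^n\gamma$ and $q^{-n}\gamma$ is strictly decreasing. Hence $\Gamma\subseteq\{0\}$.
\end{proof}

\subsection{Semistable filtrations}

A $\tau$-module over $\bT_B$ is \emph{constant} if it has the form $N\otimes_{B_k}\bT_B$, with $N$ a finitely generated projective coefficient module. A finite filtration by $\tau$-submodules is \emph{semistable} if its graded pieces are non-zero and constant.

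\begin{Proposition}\label{filtration}
Every finite-dimensional $\tau$-module $D$ over $\bL$ has a semistable filtration.
\end{Proposition}

\begin{proof}
It suffices to find a non-zero constant submodule when $D\neq0$. Take $m\neq0$ and a relation $\tau^nm=\sum_{i<n}a_i\tau^im$ with $n$ minimal. Some $a_i$ is non-zero. Replacing $m$ by $cm$, with $c\in\CI^\times$, multiplies $a_i$ by $c^{q^n-q^i}$. So we may assume $\max\|a_i\|=1$.

The $\tau^im$ with $i<n$ then span a $\tau$-stable free module $\cL$ over the valuation ring of $\bL$, and $\tau^n\neq0$ on its reduction $\overline\cL$. Since $\dim\overline\cL=n$, the space $V=\tau^n\overline\cL$ is a non-zero $\varphi$-space. Let $f_0:V\to\cL$ be a $K_k$-linear lift of the inclusion $V\subseteq\overline\cL$. Each $f_j=\tau^jf_0\tau^{-j}$ is another lift. Choose $c\in\CI$ with $|c|<1$ such that $f_1-f_0$ has values in $c\cL$. Then $f_{j+1}-f_j$ has values in $c^{q^j}\cL$, so the $f_j$ converge to a $\tau$-equivariant lift. It induces an injection $V\otimes_{K_k}\bL\to D$, because vectors with independent reductions are independent.
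\end{proof}

\begin{Proposition}\label{splitting}
Let $P$ be a $\tau$-module over $\bT_B$ with a semistable filtration. Then $P\otimes_{\bT_B}B_k^\hs\cong N^\hs$ for a finitely generated projective coefficient module $N$ over $B$.
\end{Proposition}

\begin{proof}
By induction on the length, $P\otimes_{\bT_B} B_k^\hs$ is an extension of some $N_2^\hs$ by some $N_1^\hs$. Choose a splitting as modules. Then
\[ \tau(n_1,n_2)=(\tau n_1+\beta(\tau n_2),\,\tau n_2)\qquad\text{with }\beta\in\Hom_{B_k}(N_2,N_1)^\hs . \]
Changing the splitting by $u$ replaces $\beta$ by $\beta+\tau(u)-u$, where $\tau$ acts on homomorphisms by conjugation. Write $\beta=\beta_-+\beta_0+\beta_+$ according to the sign of the exponents, and put
\[ u=\sum_{j\geq0}\tau^j(\beta_+)-\sum_{j\geq1}\tau^{-j}(\beta_-). \]
The first sum converges. In the second, all supports are negative, and for each $\gamma<0$ only finitely many of them meet $(-\infty,\gamma]$. So it defines a Hahn series. We have $\beta+\tau(u)-u=\beta_0$. For the new splitting, $N=N_1\oplus N_2$ therefore satisfies $\tau N=N$.
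\end{proof}

\subsection{The Betti realization}

For a finite-dimensional $\tau$-module $D$ over $\bL$, let $H(D)$ be the union of the finite-dimensional $\tau$-stable $K_k$-subspaces of $D\otimes_\bL K_k^\hs$. We put $H(\mot)=H(\mot_\bL)$.

\begin{Theorem}\label{comparison}
$H(D)$ is a $\varphi$-space, and $H(D)^\hs\to D\otimes_\bL K_k^\hs$ is an isomorphism. The functor $H$ is exact, commutes with tensor products and exterior powers, and satisfies $H(V\otimes_{K_k}\bL)=V$. For every Anderson $A$-module $E$ and every coefficient module $W$ over $K$,
\[ \fsf(E,W)\cong\Hom^\tau_{K_k}(H(\mot),W). \]
\end{Theorem}

\begin{proof}
By Propositions \ref{filtration} and \ref{splitting}, $D\otimes_\bL K_k^\hs\cong V^\hs$ for a $\varphi$-space $V$. A finite-dimensional $\tau$-stable subspace of $V^\hs$ is a $\varphi$-space, so it lies in $V$ by Lemma \ref{rigid}. Thus $H(D)=V$. The properties of $H$ can be checked after the field extension $K_k\subset K_k^\hs$, where they are clear. The last assertion follows from \eqref{eq:sf-hom} and Lemma \ref{rigid}.
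\end{proof}

We denote by $\omega_E\in\fsf(E,H(\mot))$ the special function which corresponds to the identity.

\section{Exceptional primes}\label{sec:exc}

\subsection{Local degrees}

Let $v$ be a closed point of $C$, with local ring $\cO_v\subset K$. For $f\in K_k^\times$, put $\deg_vf=\sum_{\fP\mid v}\operatorname{ord}_\fP f$, the sum running over the points of $C(k)$ above $v$. These points are permuted cyclically by $\tau$.

Let $V$ be a $\varphi$-space, let $e$ be a basis of its top exterior power, and write $\tau e=ge$. Rescaling $e$ replaces $g$ by $g\tau(f)/f$. So $\deg_vV:=\deg_vg$ is well defined. It is additive in exact sequences, and $\sum_v\deg_vV=0$. By rescaling, one can concentrate the part of $\operatorname{div}g$ above $v$ at a single point. If $\dim V=1$, a model over $B$ is given by a fractional ideal $I$ of $B_k$ with $g\tau(I)=I$. Such an ideal exists if, and only if, $\deg_\fp V=0$ for all primes $\fp$ of $B$. Here $B$ is any localization of $A$.

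The next lemma bounds the poles of solutions of $\tau$-difference equations.

\begin{Lemma}\label{poles}
Let $B\subseteq K$ have fraction field $K$. Let $P$ be a finitely generated projective $\bT_B$-module with a $\tau$-semilinear endomorphism $\rho$. Let $Y\subseteq P\otimes_{\bT_B}\bL$ be a finitely generated $\bT_B$-submodule with $Y\subseteq\rho^nY$ for some $n\geq1$. Then $bY\subseteq P$ for some non-zero $b\in B$.
\end{Lemma}

\begin{proof}
Adding a complement on which $\rho=0$, we may assume that $P$ is free, and use the maximum norm. Fix generators of $Y$, and let $\delta(b)$ be the largest of their distances to the closed $\rho$-stable module $b^{-1}P$. The hypothesis gives $\delta(b)\leq c\,\delta(b)^{q^n}$, with $c$ independent of $b$. As $K\otimes\CI$ is dense in $\bL$, we can make $\delta(b)$ arbitrarily small. The inequality then forces $\delta(b)=0$.
\end{proof}

\begin{Proposition}\label{inequalities}
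Let $D$ be a non-zero quotient of the $\tau$-module $\mot_\bL$. Then
\[ \deg_\fp H(D)\leq0\quad\text{for all primes $\fp$ of $A$},\qquad\deg_\infty H(D)\leq d-1 . \]
\end{Proposition}

\begin{proof}
Let $v$ be a closed point of $C$ with uniformizer $z\in K$. Put $\epsilon=1$ if $v=\infty$, and $\epsilon=0$ otherwise. Let $j=\dim D$ and $R=\cO_v\otimes\CI$, a Dedekind domain.

If $v\neq\infty$, let $h=t-\theta$ and $\bar h=1$. If $v=\infty$, let $\bar h\in\cO_\infty\otimes k$ have a simple zero at $\fP_0$ and no other zero above $\infty$, and let $h=\bar h-\bar h(\xi)$. Note that $|\bar h(\xi)|<1$. In both cases $h\in R$ vanishes at $\xi$, and \eqref{eq:unit} gives
\[ h=\bar h\,\tau(w)/w\quad\text{with }w\in\bL^\times,\qquad\deg_v\bar h=\epsilon . \]
Let $\cL\subset\mot_Q$ be the $R$-span of the $\tau^i\kappa_l$ with $0\leq i<s$.

\smallskip\noindent
1. \textbf{Comparison of $\cL$ and $\tau\cL$.}
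The module $(\cL+\tau\cL)/\tau\cL$ is generated by the $\kappa_l$. By \eqref{eq:relation}, after inverting $z$ it is a quotient of $(\mot/\tau\mot)\otimes_AK$, which has length $d$ and is supported at $\xi$.

Now localize $R$ at the finite $\tau$-stable set of primes containing $z$. There the matrix $t-\partial\phi_t$ is invertible if $v\neq\infty$, and $1-t^{-1}\partial\phi_t$ is invertible if $v=\infty$. So \eqref{eq:relation} gives $\kappa_l\in z^\epsilon\tau\cL$ at these primes. Hence $\cL\subseteq\tau\cL$ there, and $\tau^i\kappa_l\in z^\epsilon\tau^{i+1}\cL\subseteq z^\epsilon\tau^s\cL$ for $i<s$. That is, $\cL\subseteq z^\epsilon\tau^s\cL$ at these primes.

Altogether $(\cL+\tau\cL)/\tau\cL$ is supported at $\xi$ and has length at most $d$. By elementary divisors, $h^d\ext{j}\cL\subseteq\tau\ext{j}\cL$. We claim that
\begin{equation}\label{eq:contract}
\bigl(h\,\tau(h)\cdots\tau^{s-1}(h)\bigr)^d\,\ext{j}\cL\subseteq z^\epsilon\tau^s\ext{j}\cL .
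\end{equation}
Where $z$ is a unit, this follows by iteration. At the other primes, it follows from $\cL\subseteq z^\epsilon\tau^s\cL$ and $j\geq1$.

\smallskip\noindent
2. \textbf{Passage to the determinant of $D$.}
Let $Y\neq0$ be the $\bT_{\cO_v}$-span of the image of $\ext{j}\cL$ in the line $\ext{j}D$. With $\rho=h^{-d}\tau$, \eqref{eq:contract} gives $Y\subseteq z^\epsilon\rho^sY$. The line is constant by Proposition \ref{filtration}, so it has a basis $e_0$ with $\tau e_0=ge_0$, $g\in K_k^\times$. Then $e=w^de_0$ satisfies $\rho e=g'e$, where $g'=g\bar h^{-d}$, and
\[ \deg_vg'=\deg_vH(D)-\epsilon d . \]
Suppose that the asserted inequality fails at $v$. Then $\deg_vg'\geq1-\epsilon$. After rescaling $e$ by an element of $K_k^\times$, we have $g'\in\cO_v\otimes k$, so that $P=\bT_{\cO_v}e$ is $\rho$-stable. Lemma \ref{poles} gives $bY\subseteq P$ with $b\neq0$. Hence $bY\subseteq z^{\epsilon n}\rho^{sn}P$ for all $n$. If $\epsilon=0$, then $g'$ vanishes at a point above $v$, so $\rho^{\deg v}P\subseteq zP$. In both cases $bY\subseteq\bigcap_nz^nP=0$, a contradiction.
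\end{proof}

\subsection{Integral models}

\begin{Lemma}\label{descent}
Let $\Spec B$ be open in $\Spec A$. Let $P$ be a finitely generated projective $\tau$-module over $\bT_B$ with $P\otimes_{\bT_B}\bL=V\otimes_{K_k}\bL$ for a $\varphi$-space $V$. Then $P=N\otimes_{B_k}\bT_B$ for a model $N$ of $V$ over $B$.
\end{Lemma}

\begin{proof}
View $P$ inside $V^\hs$. The constant terms of its elements of norm at most $1$ form a $B_k$-module $N_0\subseteq V$ with $\tau N_0=N_0$. It spans $V$, because $K\cdot P$ is dense in $V\otimes_{K_k}\bL$.

We show that $N_0$ is finitely generated. Choose a basis $(y_i)$ of $V\otimes_{K_k}\bL$ with $P\subseteq\bigoplus\bT_By_i$. There is $c>0$ with $\|\sum a_iy_i\|\geq c\max\|a_i\|$ for all $a_i\in\bL$. Choose $y_i'\in V\otimes_k\CI$ with $\|y_i-y_i'\|<c$. Then $\sum a_iy_i$ and $\sum a_iy_i'$ have the same leading term. The coefficients of the $y_i'$ lie in a finitely generated $B_k$-module, which therefore contains $N_0$.

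Put $P_0=N_0\otimes_{B_k}\bT_B$. Two applications of Lemma \ref{poles} give $b\neq0$ with $bP_0\subseteq P\subseteq b^{-1}P_0$. So $P/bP_0$ is a $\tau$-submodule of the finite-dimensional space $(b^{-1}N_0/bN_0)\otimes_k\CI$. By Lang's theorem it is spanned by its invariants, and these lie in $b^{-1}N_0/bN_0$. Thus $N=P\cap b^{-1}N_0$ has the required properties.
\end{proof}

\begin{Theorem}\label{bound}
Let $0=D_0\subset\dots\subset D_n=\mot_\bL$ be a semistable filtration.
\begin{enumerate}
\item A prime $\fp$ is exceptional if, and only if, $\deg_\fp H(\mot_\bL/D_i)\neq0$ for some $i<n$.
\item $\#S(E)\leq r(d-1)$. If $E$ is abelian, $\#S(E)\leq(r-1)(d-1)$.
\item Let $\Spec B=\Spec A\setminus S(E)$. The modules $D_i\cap\mot_{\bT_B}$ form a semistable filtration of $\mot_{\bT_B}$, and $\mot_{B_k^\hs}=N_E^\hs$ for a model $N_E$ of $H(\mot)$ over $B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
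Let $S_i$ be the set of $\fp$ with $\deg_\fp H(\mot_\bL/D_i)\neq0$, and let $S=\bigcup_{i<n}S_i$. Since the local degrees sum to zero, Proposition \ref{inequalities} gives $\#S_i\leq d-1$. If $E$ is abelian, Lemma \ref{descent} applies to $\ext{r}\mot_\bT$ and shows $S_0=\emptyset$. As $n\leq r$, the bounds in $(2)$ hold for $S$. A model of $H(\mot)$ induces models of its quotients and of their exterior powers, so $S\subseteq S(E)$. It remains to prove $(3)$ for $\Spec B=\Spec A\setminus S$, since this also gives $S(E)\subseteq S$.

By Lemma \ref{motive}, $P=\mot_{\bT_B}$ embeds in $\mot_\bL$. Let $Y\subseteq P$ be the span of the $\tau^i\kappa_l$ with $0\leq i<s$. As $t-\partial\phi_t$ is invertible over $\bT$, \eqref{eq:relation} gives $Y\subseteq\tau Y$. So $P$ is the increasing union of the $\tau^mY$.

Let $D=\mot_\bL/D_i$ and $j=\dim D$. By the definition of $S$, the line $\ext{j}H(D)$ has a model $N$ over $B$. By Lemma \ref{poles}, the image of $\ext{j}Y$ in $\ext{j}D$ lies in $b^{-1}N\otimes_{B_k}\bT_B$ for some $b$. This module is $\tau$-stable, so it contains the image of $\ext{j}P$.

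For $i=0$, this says that the determinants of the projective modules $\tau^mY$, all of rank $r$, lie in one finitely generated module. The chain is therefore stationary, and $P$ is finitely generated. For general $i$, it says that the Pl\"ucker coordinates of the quotient $D$ are defined over the fraction field of $\bT_B$. Hence $D_i=(D_i\cap P)\otimes_{\bT_B}\bL$.

The successive quotients of the $D_i\cap P$ are thus finitely generated torsion-free $\tau$-modules over $\bT_B$ which become constant over $\bL$. They are constant by Lemma \ref{descent}. Proposition \ref{splitting} gives $\mot_{B_k^\hs}=N_E^\hs$ with $N_E$ projective of rank $r$. Its $K_k$-span is $\tau$-stable of dimension $r$, so it is $H(\mot)$.
\end{proof}

The degrees in $(1)$ are sums of degrees of the constant graded pieces. So $S(E)$ does not depend on the embedding $\CI\to k^\hs$.

\begin{Example}
Let $A=\bF[t]$ and
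\[ \phi_t=\begin{pmatrix}\theta&1\\ \theta^{q+2}\tau+\tau^2&\theta+\theta^2\tau\end{pmatrix}. \]
The motive is generated by $m=\kappa_1$, with the relation $(t-\theta)^2m=\theta^2t\,\tau m+\tau^2m$. So $E$ is abelian, with $r=d=2$. The contraction $u\mapsto t^{-1}\bigl((1-t/\theta)^2-\theta^{-2}u\tau(u)\bigr)$ of the unit ball of $\bL$ has a fixed point $u$, whose reduction is $1/t$. The equation $\tau m=um$ defines a one-dimensional quotient of $\mot_\bL$. By \eqref{eq:unit}, its degree at the prime $(t)$ is $-1$. Hence $(t)$ is exceptional, and it is the only exceptional prime by Theorem \ref{bound}.
\end{Example}

\subsection{Modules with prescribed exceptional primes}

We use two standard facts of rigid geometry \cite[Ch.~4]{FvdP}. Finitely generated projective modules on an admissible affinoid covering, identified on the overlaps, glue to a vector bundle. On a projective curve, analytic vector bundles and their morphisms are algebraic.

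\begin{Theorem}\label{existence}
Let $r,d\geq1$, and let $S$ be a set of at most $r(d-1)$ primes of $A$. There is an Anderson $A$-module $E$ of rank $r$ and dimension $d$ with $S(E)=S$. If $\#S\leq(r-1)(d-1)$, it can be chosen abelian.
\end{Theorem}

\begin{proof}
Write $S=S_1\sqcup\dots\sqcup S_r$ with $\#S_i\leq d-1$, and with $S_r=\emptyset$ in the second case. Put $\Sigma=S\cup\{\infty\}$ and $\Spec B=C\setminus\Sigma$. We construct the motive near $\Sigma$, extend it over $\bT_B$, and algebraize.

\smallskip\noindent
1. \textbf{A matrix near $\Sigma$.}
Choose a point $\fP_\fp\in C(k)$ above each $\fp\in S$. By Lang's theorem, there are $b_i\in K_k^\times$ and divisors $\Delta_i$ supported away from $\Sigma$ such that
\[ \operatorname{div}b_i=\sum_{\fp\in S_i}(\fP_\fp-\fP_0)+\tau\Delta_i-\Delta_i\qquad(1\leq i\leq r). \]
Put $b_0=1$ and $\Delta_0=0$. Let $\bar h\in K_k$ have a simple zero at $\fP_0$ and no other zero or pole above $\Sigma$.

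Consider the $r\times r$ matrix with first column $((-1)^{i-1}\bar h^db_i)_i$, ones on the superdiagonal, and zeros elsewhere. It is regular above $\Sigma$, and its leading principal minors are the $\bar h^db_i$. At $\fP_0$ it is strictly upper triangular, because $\#S_i<d$. At the other points above $\infty$ its leading minors are non-zero, so it has an $LU$-decomposition there. Multiply on the left by a lower unitriangular matrix, regular above $\Sigma$, with suitable values above $\infty$. We obtain a matrix $G$ with the same leading minors, which is upper triangular at all points above $\infty$, and strictly so at $\fP_0$.

Let $\Spec B'\subset C$ be an open neighbourhood of $\Sigma$ above which $G$ is regular, and put $\Spec B''=\Spec B'\setminus\Sigma$. We shrink it so that $\Spec B''_k$ avoids $\operatorname{div}\bar h$ and all $\Delta_i$. The function $h=\bar h-\bar h(\xi)$ reduces to $\bar h$, and $B'_k/(\bar h)=k$. So its only zero on $\Spm\bT_{B'}$ is the simple zero $\xi$, and it is a unit of $\bT_{B''}$. Choose $c_i\in\CI^\times$ with $|c_1|>\dots>|c_r|$, and put
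\[ \Phi=\diag(c_1,\dots,c_r)\,G',\qquad G'=\diag(h^{-d},1,\dots,1)\,G . \]
Let $P'$ be free over $\bT_{B'}$ on the column $e=(e_1,\dots,e_r)$. The equation $e=\Phi\,\tau(e)$ makes $P''=P'\otimes_{\bT_{B'}}\bT_{B''}$ a $\tau$-module.

\smallskip\noindent
2. \textbf{Triangularization.}
Over $\bT_{B''}$ we have $\|G'\|\leq1$, and the leading minors of the reduction of $G'$ are the units $b_i$. For $r\geq2$, the equations
\[ y_1=1,\qquad y_i=\frac{c_i}{c_1}\cdot\frac{(G'\tau y)_i}{(G'\tau y)_1}\quad(i\geq2) \]
define a contraction of the ball $\|y_i\|\leq|c_2/c_1|$, $i\geq2$, and so have a solution. The vectors $e_i'=e_i-y_ie_1$, $i\geq2$, then satisfy
\[ e_i'=c_i\sum_{j\geq2}\Bigl(G'_{ij}-\frac{c_1y_i}{c_i}G'_{1j}\Bigr)\tau(e_j'). \]
The matrix in brackets reduces to the Schur complement of the first entry, whose leading minors are $b_2/b_1,\dots,b_r/b_1$. Modulo the $e_i'$, we have $e_1=c_1(G'\tau y)_1\tau(e_1)$, and $(G'\tau y)_1$ reduces to $b_1$. By induction and \eqref{eq:unit}, $P''$ has a semistable filtration. Its $i$-th graded piece, counted from the quotient end, has a generator $n_i$ with $\tau n_i=(b_{i-1}/b_i)n_i$.

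\smallskip\noindent
3. \textbf{Extension over $\bT_B$.}
The fractional ideal with divisor $\Delta_i-\Delta_{i-1}$ gives a model $N_i$ over $B$ which extends $B''_kn_i$. We show by induction that each step of the filtration comes from a $\tau$-module over $\bT_B$ with a semistable filtration. Suppose that one step comes from $P_1$. As in Proposition \ref{splitting}, the next is described by an element of $\cH\otimes_{\bT_B}\bT_{B''}$ modulo the image of $\tau-1$, where $\cH=\Hom_{B_k}(N_i,P_1)$. So it suffices to show that $\tau-1$ is surjective on $\cH\otimes_{\bT_B}(\bT_{B''}/\bT_B)$.

Using the filtration of $\cH$, we may assume $\cH=N\otimes_{B_k}\bT_B$. The coefficient module $N\otimes_B(B''/B)$ is a union of finite-dimensional ones, so by Lang's theorem it equals $U\otimes_\bF k$, where $U$ is its space of invariants. The module in question is then $U\hat\otimes\CI$. On it $\tau-1$ is surjective, since $y^q-y=c$ is solvable in $\CI$, with $|y|=|c|$ if $|c|<1$. Thus $P''=P\otimes_{\bT_B}\bT_{B''}$ for a finitely generated projective $\tau$-module $P$.

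\smallskip\noindent
4. \textbf{Algebraization.}
The affinoids $\Spm\bT_B$ and $\Spm\bT_{B'}$ form an admissible covering of $C_{\CI}$, with intersection $\Spm\bT_{B''}$. So $P$ and $P'$ glue to an algebraic vector bundle $\cF$ of rank $r$. The inverse of the linearization of $\tau$ is a morphism $\cF(-d\xi)\to\tau^*\cF$, hence algebraic. Therefore $\tau$ acts bijectively on the generic fibre of $\cF$. From $\Phi$ we read off:
\begin{enumerate}[label=(\alph*)]
\item at $\xi$, we have $\tau\cF\subset\cF$ with colength $d$;
\item elsewhere $\cF\subseteq\tau\cF$, with equality except at $\fP_0$ and the $\fP_\fp$ with $\fp\in S_r$;
\item above $\infty$, we have $\cF\subseteq z\,\tau^{rd_\infty}\cF$, where $z$ is a uniformizer at $\infty$.
\end{enumerate}
For (c), note that at a point above $\infty$ the product $\Phi\,\tau(\Phi)\cdots\tau^{rd_\infty-1}(\Phi)$ has upper triangular factors, $r$ of them strictly so.

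\smallskip\noindent
5. \textbf{The Anderson module.}
We argue as in Drinfeld's dictionary between shtukas and modules. Twisting by a multiple of $\infty$, we may assume $H^1(\cF)=0$. Put $\cF_n=\sum_{i=0}^n\tau^i\cF$ and $\mot=\bigcup_nH^0(\cF_n)$. By (c), $\mot=\sum_{n\geq0}\tau^nF$, where $F$ is the module of sections of $\cF$ over $\Spec(A\otimes\CI)$. In particular $\mot$ is an $A\otimes\CI$-module.

For $n\geq1$, the sheaf $\cF_n\cap\tau\cF_n$ contains $\tau\cF$, so its $H^1$ vanishes. Hence $H^0(\cF_{n+1})=H^0(\cF_n)+\tau H^0(\cF_n)$, and $\mot$ is finitely generated over $\CI\{\tau\}$. A non-zero $\CI\{\tau\}$-torsion element would, by Lang's theorem, produce a non-zero $\tau$-invariant vector. By (c) such a vector would vanish to infinite order above $\infty$. So $\mot$ is free over $\CI\{\tau\}$.

By (a) and (b), we have $\mot=\tau\mot$ at the points of $\Spec(A\otimes\CI)$ defined over $k$, while $\mot=F$ and $\tau\mot=\tau F$ at all other points. Thus $\mot/\tau\mot$ has length $d$ and is supported at $\xi$. Writing the action of $A$ in a $\CI\{\tau\}$-basis, we get an Anderson $A$-module $E$ of dimension $d$ and rank $r$ with motive $\mot$. If $S_r=\emptyset$, then $\mot=F$ and $E$ is abelian.

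Finally, $\mot_\bL=P''\otimes_{\bT_{B''}}\bL$. Its $i$-dimensional quotient from Step 2 has degree $-\deg_\fp b_i$ at $\fp$, which is non-zero exactly for $\fp\in S_i$. Theorem \ref{bound} gives $S(E)=S$.
\end{proof}

\section{Gauss-Thakur sums as values}\label{sec:values}

Let $\chi:A\to k$ be an $\bF$-algebra homomorphism with kernel $\fp$ and image $\bF_\chi$. Other multiplicative characters have only zero sums \cite[Sect.~4]{GM}. Following that paper, put
\[ G(E,\chi)=\{g\in\bF_\chi\otimes_\bF E(\CI)\mid(1\otimes\phi_a)g=(\chi(a)\otimes1)g\text{ for all }a\in A\}. \]
A change of summation variable shows that it contains every $g(\chi,\psi)$. Let $W_\chi=\bF_\chi\otimes k$, with $A$ acting through $\chi$ on the first factor and $\tau$ on the second.

\begin{Lemma}\label{gauss}
We have $\fsf(E,W_\chi)=G(E,\chi)$. Each $g$ in this space equals $g(\chi,\psi)$, where $\psi(1)=(\tr_{\bF_\chi/\bF}\otimes\id)(g)$.
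\end{Lemma}

\begin{proof}
The space $\fsf(E,W_\chi)$ is defined by the same equations inside $\bF_\chi\otimes_\bF E(k^\hs)$. The components of a solution are $\fp$-torsion points. These are defined over $\CI$, since $\phi_a$ is \'etale for $a\neq0$. For the second assertion, $\psi(a)=(\tr\otimes\id)((\chi(a)\otimes1)g)$, and $-\sum_{y\in\bF_\chi^\times}y^{-1}\tr(yc)=c$ for all $c\in\bF_\chi$.
\end{proof}

Let $W$ be a coefficient module with $W/\fp W$ finite-dimensional. Lang's theorem gives $\Hom^\tau(W,W_\chi)=\Hom_A((W/\fp W)^\tau,\bF_\chi)$. Hence, for every point $\fP$ above $\fp$,
\begin{equation}\label{eq:dimension}
\dim_{\bF_\chi}\Hom^\tau(W,W_\chi)=\dim_kW/\fP W .
\end{equation}

\begin{Theorem}\label{values}
Let $B$ and $N_E$ be as in Theorem \ref{bound}. Then $\omega_E\in\fsf(E,N_E)$, and:
\begin{enumerate}
\item For every coefficient module $W$ over $B$, the map $f\mapsto f(\omega_E)$ is an isomorphism $\Hom^\tau(N_E,W)\to\fsf(E,W)$.
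\item If $\fp\notin S(E)$, then $G(E,\chi)$ has dimension $r$, and each $g(\chi,\psi)$ equals $f(\omega_E)$ for a unique morphism $f:N_E\to W_\chi$. Conversely, every such value is a Gauss-Thakur sum.
\item If $\fp\in S(E)$, there is a subspace of $G(E,\chi)$ of dimension less than $r$ which contains the values at $\chi$ of all special functions with $A$-torsion-free coefficient module. If $E$ is abelian, this subspace is proper.
\end{enumerate}
\end{Theorem}

\begin{proof}
The function $\omega_E$ is the natural map $\mot\to\mot_{K_k^\hs}=H(\mot)^\hs$, which factors through $\mot_{B_k^\hs}=N_E^\hs$. Part $(1)$ now follows from \eqref{eq:sf-hom} and Lemma \ref{rigid}. Part $(2)$ is the case $W=W_\chi$, by Lemma \ref{gauss} and \eqref{eq:dimension}.

For $(3)$, let $N\subseteq H(\mot)$ be the smallest coefficient module over $A$ which contains all coefficients of $\omega_E$. Let $W$ be torsion-free and $\omega\in\fsf(E,W)$. By Theorem \ref{comparison}, $\omega=u(\omega_E)$ for a morphism $u:H(\mot)\to K\otimes_AW$. The coefficient module $u^{-1}(W)$ contains the coefficients of $\omega_E$, so $u(N)\subseteq W$. Hence all values of $\omega$ lie in the image of $\Hom^\tau(N,W_\chi)$.

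Let $\fP$ lie above $\fp$. As $N_\fP$ is torsion-free over a discrete valuation ring, lifts of a basis of $N/\fP N$ span a free submodule of $N_\fP$ with torsion-free quotient. So $\dim_kN/\fP N\leq r$, and equality forces $N_\fP$ to be free of rank $r$. By \eqref{eq:dimension}, equality would hold at all $\fP$ above $\fp$ at once. Then $N\otimes_A\cO_\fp$ would be a model of $H(\mot)$, contrary to $\fp\in S(E)$. Hence $\Hom^\tau(N,W_\chi)$ has dimension less than $r$.

If $E$ is abelian, $\mot/\fp\mot$ is a $\tau$-module which is free of rank $r$ over $(A/\fp)\otimes\CI$. By Lang's theorem, $G(E,\chi)=\Hom_A((\mot/\fp\mot)^\tau,\bF_\chi)$ then has dimension $r$.
\end{proof}

Some condition on $W$ is needed in $(3)$, since every sum is trivially its own value for $W=W_\chi$.

\begin{Remark}\label{classical}
Let $E$ be abelian and uniformizable. Then $\mot_\bT=\HB(\mot)\otimes_A\bT$ (see \cite[Sect.~3.1]{GM}). So $S(E)=\emptyset$, $N_E=\HB(\mot)\otimes_\bF k$, and the coordinates of $\omega_E$ lie in $\HB(\mot)\otimes_A\bT$. Theorem \ref{values}$(1)$ gives
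\[ \fsf(E)=\fsf(E,A_k)\cong\Hom_A(\HB(\mot),A), \]
which is \eqref{eq:GM}. Every morphism $N_E\to W_\chi$ factors through $\chi\otimes\id:A_k\to W_\chi$. So $(2)$ says that all Gauss-Thakur sums are values of elements of $\fsf(E)$, as in \cite[Sect.~5]{GM}.
\end{Remark}

\section{Applications at the infinite place}\label{sec:infinity}

\subsection{Absolute values and signs}

For $m\in\mot$, the tensorless Gauss-Thakur sum is
\[ g_m(\chi,\psi)=-\sum_{a\in(A/\fp)^\times}\chi(a)^{-1}m(\psi(a))\in\CI . \]
Write $m(\omega_E)=\sum n_\gamma x^\gamma$ with $n_\gamma\in N_E$. Define $\gamma_1<\dots<\gamma_j$ recursively: $\gamma_i$ is the least exponent whose coefficient is not in the $K_k$-span of $n_{\gamma_1},\dots,n_{\gamma_{i-1}}$. The process stops at some $j\leq r$.

\begin{Theorem}\label{absolute}
For all but finitely many $\fp$, and for all $\chi$ and $\psi$, a non-zero sum $g_m(\chi,\psi)$ has absolute value $|x|^{\gamma_i}$ for some $i\leq j$. If $g(\chi,\psi)=f(\omega_E)$, its leading coefficient is $\bar f(n_{\gamma_i})$, where $\bar f$ is $f$ followed by the multiplication $W_\chi\to k$.
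\end{Theorem}

\begin{proof}
As $N_E$ is finitely generated, there is a non-zero $b\in A$ which, for every $i$, multiplies $N_E\cap\sum_{l\leq i}K_kn_{\gamma_l}$ into $\sum_{l\leq i}B_kn_{\gamma_l}$. Let $\fp\notin S(E)$ be prime to $b$. By Theorem \ref{values},
\[ g_m(\chi,\psi)=\sum_\gamma\bar f(n_\gamma)x^\gamma . \]
If $\bar f$ kills $n_{\gamma_1},\dots,n_{\gamma_i}$, then it kills every $n_\gamma$ in their $K_k$-span, because $\chi(b)\neq0$. This covers all $\gamma<\gamma_{i+1}$, and all $\gamma$ if $i=j$. So the first non-zero term, if there is one, occurs at some $\gamma_i$.
\end{proof}

\subsection{Frobenius elements}

\begin{Theorem}\label{frobenius}
Let $E$ be defined over a finite extension $L$ of $K_\infty$. Let $\sigma\in\Gal(L^{\mathrm{sep}}/L)$ act on $k$ as $\tau^n$, with $n\in\bZ$. There is $P_\sigma\in K[X]$ which is the characteristic polynomial of $\sigma$ on $T_\fp(E)$ for all $\fp\notin S(E)$. If $n\neq0$, this fails for every $\fp\in S(E)$.
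\end{Theorem}

\begin{proof}
The Galois group acts isometrically on $\CI$. So it acts on $\bT_B$, $\bL$ and $\mot_\bL$, commuting with $\tau$ and $K$. Let $V_1=\mot_\bL\cap H(\mot)$ be the union of the $\varphi$-spaces inside $\mot_\bL$. It is Galois-stable, and non-zero if $r>0$ by Proposition \ref{filtration}. By Theorem \ref{comparison}, $V_1\otimes_{K_k}\bL$ injects into $\mot_\bL$. Repeating this with the quotient, we obtain a Galois-stable semistable filtration with graded pieces $V_i\otimes_{K_k}\bL$, in which each $V_i$ is Galois-stable.

The automorphism $\pi_i=\sigma\tau^{-n}$ of $V_i$ is $K_k$-linear and commutes with $\tau$. Hence
\[ P_\sigma(X):=\prod_i\det(X-\pi_i^{-1}) \]
has coefficients in $(K_k)^\tau=K$.

Let $\fp\notin S(E)$ and $\nu\geq1$. By Theorem \ref{bound}$(3)$, the $\tau$-module $\mot/\fp^\nu\mot=\mot_{\bT_B}/\fp^\nu\mot_{\bT_B}$ has a Galois-stable filtration with graded pieces $(N_i/\fp^\nu N_i)\otimes_k\CI$. Here $N_i$ is a model of $V_i$. It is the intersection of $V_i$ with the $i$-th graded piece of $\mot_{\bT_B}$, and so is Galois-stable. By Lang's theorem, $(\mot/\fp^\nu\mot)^\tau$ is filtered with graded pieces $(N_i/\fp^\nu N_i)^\tau$. These are free $A/\fp^\nu$-forms of $N_i/\fp^\nu N_i$, on which $\sigma$ acts as $\pi_i$. Since
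\[ E[\fp^\nu]=\Hom_{\CI\{\tau\}}(\mot/\fp^\nu\mot,\CI)=\Hom_\bF\bigl((\mot/\fp^\nu\mot)^\tau,\bF\bigr), \]
the characteristic polynomial of $\sigma$ on $E[\fp^\nu]$ is $P_\sigma$ modulo $\fp^\nu$. This proves the first assertion.

Let $\fp\in S(E)$. By Theorem \ref{bound}$(1)$, $\deg_\fp V_i\neq0$ for some $i$. Let $e$ be a basis of the top exterior power of $V_i$. The map $\sigma'\mapsto\deg_\fp(\sigma'e/e)$ is a homomorphism from a profinite group to $\bZ$. It vanishes, because $\widehat{\bZ}$ is the product of a $2$-divisible and a $3$-divisible group. Therefore
\[ \deg_\fp(\det\pi_i)=-n\deg_\fp V_i\neq0\qquad\text{if }n\neq0 . \]
So $P_\sigma$ has a root which is not a $\fp$-adic unit, whereas all eigenvalues of $\sigma$ on $T_\fp(E)$ are units.
\end{proof}

\end{document}
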